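\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\title{Sharp Bounds for Framing Numbers\\ and Multiple Vertex Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The framing number $\fr(H)$ is the least order of a graph in which every
vertex plays every role in an induced copy of $H$. We prove that
$\fr(H)\le 4n$ for every $n$-vertex graph $H$, and that
$\fr(H)\ge 4n-O(\log^2 n)$ for almost every one. We also answer the four
remaining questions of F\"uredi, Mubayi, and West on graphs covered by induced
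copies of several given graphs. In particular, two graphs of orders $m$ and $n$
can require $(2-o(1))(m+n)$ vertices, so a clique and an independent set are
not the worst pair in general. Finally, we improve the Brown--R\"odl bound for
induced vertex Ramsey numbers from $O(n^2\log^2 n)$ to $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

F\"uredi, Mubayi, and West \cite{FMW} called a graph
\emph{$(H_1,\dots,H_k)$-full} when each of its vertices lies in an induced copy
of every $H_i$, and they wrote $f(H_1,\dots,H_k)$ for the least order of such a
graph. Their general upper bound extends part of an exact result of Entringer,
Goddard, and Henning \cite{EGH}. (For a recent version with several edge
colors, see \cite{BHW}.) We write $n(H)$ for the order of $H$.

\begin{theorem}[\cite{EGH,FMW}]\label{old}
For graphs with at least two vertices,
$f(H_1,\dots,H_k)\le 2\sum_i (n(H_i)-1)$, and
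$f(K_m,\overline K_n)=\big\lceil(\sqrt{m-1}+\sqrt{n-1}\,)^2\big\rceil$.
\end{theorem}

Both results grew out of the following notion of Chartrand, Gavlas, and Schultz
\cite{CGS}. An \emph{embedding} of $H$ in $G$ is an isomorphism from $H$ to an
induced subgraph of $G$.

\begin{definition}
A graph $H$ is \emph{homogeneously embeddable} in $G$ if every $x\in V(H)$ can
be sent to every $v\in V(G)$ by some embedding. The \emph{framing number}
$\fr(H_1,\dots,H_k)$ is the least order of a graph in which all of
$H_1,\dots,H_k$ are homogeneously embeddable.
\end{definition}

The basic extremal question is how large $\fr(H)$ can be when $H$ has $n$
vertices. Framing numbers of particular graphs and digraphs were found in
\cite{CGS,GHOS,HM}, but to our knowledge it has remained open whether
$\fr(H)/n$ is bounded. Babai and S\'os \cite{BS} embedded every $n$-vertex graph
in a vertex-transitive graph of order $O(n^2)$, which gives $\fr(H)=O(n^2)$.
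They also showed that vertex-transitive hosts need $n^{2-o(1)}$ vertices for
almost all $H$. Our main result (Theorems \ref{four} and \ref{fourlb}) is that
\[
4n-O(\log^2 n)\;\le\;\max_{n(H)=n}\fr(H)\;\le\;4n,
\]
where the lower bound is attained by almost every graph.

Five problems are listed in \cite{FMW}, and the second is reported there as
solved. We answer the other four. Problems 4 and 5, due to Galvin and to
Jacobson, ask for bounds in terms of $f$ on a rooted version of $f$ and on the
framing number. Both are at most $4f$, and in both cases the constant is best
possible (Corollary \ref{GJ}).

Sections 2 and 3 contain these results and two more. First, for
$2\le k\le 2^{n/2}$, the maximum of $f$ over $k$ graphs of order $n$ is
\[
\Theta\big(\min\{kn,\; n^2/\log n+n\sqrt k\}\big),
\]
while the general constructions of \cite{FMW} use $\Omega(kn)$ vertices. Second,
we consider hosts in which every large set of vertices contains a copy of $H$.
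For fixed $r\ge2$, Brown and R\"odl \cite{BR} found a graph of order
$O(n^2\log^2 n)$ in which every $r$-coloring of the vertices yields a
monochromatic induced copy of a given $n$-vertex graph, and they showed that
$\Omega(n^2)$ vertices may be needed. We reduce the upper bound to
$O(n^2\log n)$. We do not close the remaining gap.

Problem 1 of \cite{FMW} asks whether a clique and an independent set maximize
$f$ among pairs of graphs with given orders $m$ and $n$. In Section 4 we show
that they do not. The maximum is $(2-o(1))(m+n)$ as $\min\{m,n\}\to\infty$, so
the upper bound in Theorem \ref{old} for two graphs is asymptotically sharp at
every ratio $m/n$. In Section 5 we answer Problem 3 by finding, up to a factor
$1+o(1)$, the order at which a random graph becomes full for an arbitrary list
of large graphs. Section 6 lists some questions that remain.

All graphs are finite and simple. We put $G(v,w)=1$ if $v$ and $w$ are adjacent
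in $G$, and $G(v,w)=0$ otherwise. The subgraph induced by $S$ is $G[S]$, the
binomial random graph is $G_{n,p}$, and $\log$ has base $2$. Let
$u(H_1,\dots,H_k)$ be the least order of a graph in which every $H_i$ has an
embedding. Clearly $u\le f\le\fr$ for every list of graphs.

\section{General Upper Bounds}

Our first construction shows that the three parameters differ by at most a
constant factor. The idea is that once every vertex of a graph has been
doubled, an outside vertex adjacent to exactly one member of each pair can play
any role.

\begin{theorem}\label{four}
For all graphs $H_1,\dots,H_k$, we have
$\fr(H_1,\dots,H_k)\le 4u(H_1,\dots,H_k)$. In particular, $\fr(H)\le 4n(H)$.
\end{theorem}

\begin{proof}
Let $F$ be a smallest graph in which every $H_i$ has an embedding. Since
embeddings can be composed, it suffices to embed $F$ homogeneously in a graph
$G$ of order $4n(F)$. The vertices of $G$ are $a_x^i$ and $b_x^i$ for
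$x\in V(F)$ and $i\in\mathbb Z_2$. Put
\[
G(a_x^i,a_y^j)=G(b_x^i,b_y^j)=F(x,y),
\]
and join $a_x^i$ to $b_y^j$ exactly when $i\ne j$.

Let $x\in V(F)$ and $v\in V(G)$. By symmetry we may assume that $v=a_z^i$.
Define $\phi(x)=v$ and $\phi(y)=b_y^{\,i+F(x,y)}$ for $y\ne x$. The vertices
$\phi(y)$ with $y\neq x$ induce $F-x$, and $v$ is adjacent to $\phi(y)$ exactly
when $F(x,y)=1$. Thus $\phi$ is an embedding.
\end{proof}

Fig.~1 shows the construction, with $A^i=\{a^i_x\}$ and $B^i=\{b^i_x\}$. A thick
line stands for a complete join, and a thin line for edges copied from $F$.

\begin{center}
\begin{picture}(180,110)
\put(30,85){\circle{36}}\put(30,25){\circle{36}}
\put(150,85){\circle{36}}\put(150,25){\circle{36}}
\put(30,85){\makebox(0,0){$A^0$}}\put(30,25){\makebox(0,0){$A^1$}}
\put(150,85){\makebox(0,0){$B^0$}}\put(150,25){\makebox(0,0){$B^1$}}
\put(30,43){\line(0,1){24}}\put(150,43){\line(0,1){24}}
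\thicklines
\put(46,77){\line(2,-1){88}}\put(46,33){\line(2,1){88}}
\end{picture}

Fig.~1. A homogeneous embedding of $F$.
\end{center}

The same proof works when an ordered pair of vertices can be related in $q$
ways. We replace $\mathbb Z_2$ by $\mathbb Z_q$ and let $i+j$ specify the relation
between $a_x^i$ and $b_y^j$. In the setting of \cite{HM}, this gives the bound
$4n$ for tournaments and $8n$ for digraphs.

By Theorem \ref{four}, we can bound $f$ by placing a single copy of each $H_i$.
Gavoille and Jacques \cite{GJa} used block designs to let $k$ graphs share large
independent sets, obtaining $u=O(n\sqrt k)$ for graphs of small chromatic number
and sublinear pathwidth. We combine their idea with Ramsey's theorem to handle
arbitrary graphs.

\begin{theorem}\label{many}
If $H_1,\dots,H_k$ have order $n\ge16$, then
$u(H_1,\dots,H_k)=O(n^2/\log n+n\sqrt k)$.
\end{theorem}

\begin{proof}
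Let $s=\lfloor(\log n)/4\rfloor$. Every graph with at least $4^s$ vertices has a
clique or an independent set of size $s$, and $4^s\le\sqrt n$. Hence each $V(H_i)$
splits into $s$-cliques, independent $s$-sets, and at most $\sqrt n$ single
vertices. Let $T_1,\dots,T_g$ be a list of $\lfloor n/s\rfloor$ copies of $K_s$,
equally many copies of $\overline K_s$, and $\lfloor\sqrt n\rfloor$ copies of $K_1$.
Their total order is at most $3n$. After adding vertices to $H_i$, we may assume
that $V(H_i)$ is partitioned into sets inducing $T_1,\dots,T_g$.

Let $q$ be the least prime with $q\ge\max\{g,\sqrt k\}$. Take disjoint copies
$T_{j,c}$ of $T_j$ for $1\le j\le g$ and $c\in\mathbb Z_q$; call them \emph{cells}.
Choose distinct pairs $(a_i,b_i)\in\mathbb Z_q^2$ for $1\le i\le k$. For each $i$,
add edges between the cells $T_{j,\,a_ij+b_i}$, $1\le j\le g$, so that together
they induce $H_i$. Two values of $i$ share at most one cell, so these
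instructions do not conflict. The order is at most $3nq$, and
$q=O(n/\log n+\sqrt k)$.
\end{proof}

Cells also improve the bound of Brown and R\"odl. As in \cite{BR}, we label the
lines of a finite plane at random; see \cite{RW} for a related construction. We
replace each point by a cell of logarithmic size, and Hall's theorem selects the
cell that supplies each vertex of the copy.

\begin{theorem}\label{ramsey}
For each integer $r\ge2$ there is a constant $C_r$ with the following property.
For every graph $H$ of order $n\ge2$, there is a graph $G$ of order
$N\le C_rn^2\log n$ in which every set of at least $N/r$ vertices contains an
induced copy of $H$. In particular, every $r$-coloring of $V(G)$ yields a
monochromatic induced copy of $H$.
\end{theorem}

\begin{proof}
Let $a=16r^2$ and $d=\lceil\ln n\rceil$, and let $q$ be a prime with
$4ran\le q\le8ran$. Replace each point of the affine plane of order $q$ by an
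independent set of $2rd$ vertices, its cell. Thus $N=2rdq^2=O_r(n^2\log n)$. Each
line gives each vertex in its cells a uniformly random label from $V(H)$, all
choices being independent. Two vertices in different cells are adjacent when
their labels on the line through the two cells are adjacent in $H$.

Fix $U\subseteq V(G)$ with $|U|\ge N/r$. A point is \emph{rich} if its cell has at
least $d$ vertices of $U$. The other cells hold at most $N/(2r)$ vertices of $U$,
so there are at least $q^2/(2r)$ rich points. A line is \emph{rich} if it has at
least $q/(4r)$ rich points. In the same way, each parallel class has at least
$q/(4r)$ rich lines, so there are at least $q^2/(4r)$ rich lines in all.

On a rich line, fix $an$ rich points and $d$ vertices of $U$ in each of their
cells. If every $x\in V(H)$ can be assigned its own cell in which one of the fixed
vertices has label $x$, then $U$ contains an induced copy of $H$. Otherwise, by
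Hall's theorem, for some $s$ with $1\le s\le n$ there are $s$ labels and $s$ cells
such that no fixed vertex outside these cells has one of these labels. This has
probability at most
\[
\sum_{s=1}^n n^s(an)^s\Big(1-\frac sn\Big)^{(a-1)nd}
\le\sum_{s\ge1}\big(ae^{-(a-3)d}\big)^s\le e^{-ad/2}.
\]
The lines are labeled independently, so $U$ contains no induced copy of $H$ with
probability at most $\exp(-adq^2/(8r))=e^{-N}$. There are at most $2^N$ sets $U$,
so some outcome works for all of them.
\end{proof}

\section{Lower Bounds}

To show that the constant in Theorem \ref{four} is sharp, we use graphs whose
copies can overlap substantially only by giving most common vertices the same
role.

A \emph{partial isomorphism} of $H$ is an isomorphism $\sigma$ between two induced
subgraphs of $H$. It \emph{moves} $x$ if $\sigma(x)$ is defined and differs from
$x$. Call $H$ \emph{$L$-rigid} if every partial isomorphism moves at most $L$
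vertices. If $\sigma$ moves at least $3\ell$ vertices, then it maps some
$\ell$-set to a disjoint set: repeatedly select a moved vertex $x$ and discard
$\sigma(x)$ and $\sigma^{-1}(x)$. The next lemma is a standard estimate; see
\cite{SWZ} for precise results on common induced subgraphs of random graphs.

\begin{lemma}\label{typical}
Let $\ell=\lceil5\log n\rceil$. Almost every graph $H$ of order $n$ is
$3\ell$-rigid and has the following property.
\begin{itemize}
\item[\rm(P)] For $j\le3$, distinct $y_1,\dots,y_j\in V(H)$, and
$p\in\{0,1\}^j$, more than $n/10$ other vertices $x$ satisfy $H(x,y_i)=p_i$ for
all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
In $G_{n,1/2}$, the probability that some two disjoint $\ell$-sets induce
isomorphic graphs is at most $n^{2\ell}2^{-\binom\ell2}=n^{-\Omega(\log n)}$.
Property (P) follows from Chernoff's bound and a union bound over $O(n^3)$
choices.
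\end{proof}

Given embeddings $\phi_1,\dots,\phi_t$ of $H$ in $G$, let $B$ be the union of their
images. The \emph{label} of $v\in B$ is $\phi_i^{-1}(v)$, where $\phi_i$ is the first
of these embeddings whose image contains $v$. Let $B_y$ be the set of vertices
with label $y$. These sets partition $B$, and $\phi_1(y)\in B_y$. A vertex
$y\in V(H)$ is \emph{stray} for an embedding $\phi$ if $\phi(y)\notin B_y$.

\begin{lemma}\label{stray}
If $H$ is $L$-rigid, then each embedding $\phi$ has at most
$|\phi(V(H))-B|+tL$ stray vertices.
\end{lemma}

\begin{proof}
If $y$ is stray and $\phi(y)\in B$, then $y$ is moved by one of the $t$ partial
isomorphisms $\phi_i^{-1}\phi$.
\end{proof}

The next lemma is the source of the number $4$.

\begin{lemma}\label{three}
Let $H$ satisfy {\rm(P)} and be homogeneously embeddable in $G$. If every
embedding has at most $E$ stray vertices, where $E\ge1$, then $|B_y|\le3$ for at
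most $220E$ vertices $y$.
\end{lemma}

\begin{proof}
For $v\in V(G)$ and $x\in V(H)$, fix an embedding $\phi_{v,x}$ that sends $x$ to
$v$. Let $Z(v)$ be the set of vertices of $H$ that are stray for $\phi_{v,x}$ for
more than $n/30$ choices of $x$, where $n=n(H)$. By double counting,
$|Z(v)|\le30E$. We use the following consequence of (P).
\begin{itemize}
\item[$(*)$] For $j\le3$, distinct $y_1,\dots,y_j\notin Z(v)$, and
$p\in\{0,1\}^j$, some embedding $\phi$ satisfies $\phi(y_i)\in B_{y_i}$ and
$G(v,\phi(y_i))=p_i$ for all $i$.
\end{itemize}
Indeed, more than $n/10$ vertices $x$ have the pattern $p$ on $y_1,\dots,y_j$. For
at most $n/10$ of them is some $y_i$ stray for $\phi_{v,x}$. For any remaining $x$,
we may take $\phi=\phi_{v,x}$.

Suppose that the set $X=\{y:|B_y|\le3\}$ has more than $220E$ elements. Fix
$v\in V(G)$. Choose distinct $y_1,y_2,y_3\in X-Z(v)$ in turn so that
$y_j\notin Z(w)$ whenever $i<j$ and $w\in B_{y_i}$. This is possible, since at most
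$7\cdot30E+2$ vertices are excluded at each step. Write $C_i=B_{y_i}$. For
$i\ne j$, say that $w\in C_i$ and $w'\in C_j$ \emph{agree} if
$G(w,w')=H(y_i,y_j)$. If $i<j$ and $w\in C_i$, then by $(*)$ the vertex $w$ has both
a neighbor and a nonneighbor in $C_j$. Since $|C_j|\le3$,
\begin{equation}\label{two}
\text{for $i<j$, each vertex of $C_i$ agrees with at most two vertices of $C_j$.}
\end{equation}

Likewise, $G(v,\cdot)$ takes both values on each $C_i$, so it takes one of them at
exactly one vertex $z_i\in C_i$. Now $(*)$ gives, for every $I\subseteq\{1,2,3\}$, a
pairwise agreeing triple $(w_1,w_2,w_3)\in C_1\times C_2\times C_3$ with $w_i=z_i$
exactly when $i\in I$. Consider the four triples with $1\in I$. They show that for
$j\in\{2,3\}$, the vertex $z_1$ agrees with $z_j$ and with another vertex
$z_j'\in C_j$. By \eqref{two}, it agrees with no further vertex of $C_j$. Hence the
four triples form the set
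\[
\{z_1\}\times\{z_2,z_2'\}\times\{z_3,z_3'\}.
\]
Thus each of $z_2,z_2'$ agrees with both $z_3$ and $z_3'$, and by \eqref{two} with no
other vertex of $C_3$.

Finally, apply $(*)$ to $y_2,y_3$ with $z_1$ in place of $v$. We obtain agreeing
vertices $w_2\in C_2$ and $w_3\in C_3$ such that $z_1$ agrees with $w_2$ but not with
$w_3$. Then $w_2\in\{z_2,z_2'\}$ and $w_3\notin\{z_3,z_3'\}$, a contradiction.
\end{proof}

\begin{theorem}\label{fourlb}
Almost every graph $H$ of order $n$ satisfies $\fr(H)\ge4n-O(\log^2n)$.
\end{theorem}

\begin{proof}
Let $H$ be as in Lemma \ref{typical}, let $L=3\ell$, and let $H$ be homogeneously
embeddable in $G$. Choose embeddings $\phi_1,\phi_2,\dots$, with repetition
allowed, so that each covers as many previously uncovered vertices as possible.
Let $4n-d_t$ be the number of vertices covered by the first $t$. Thus $d_1=3n$ and
$n(G)\ge4n-d_t$ for all $t$.

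Consider the labels defined by $\phi_1,\dots,\phi_t$. By Lemma \ref{stray} and the
choice of $\phi_{t+1}$, every embedding has at most $d_t-d_{t+1}+tL$ stray vertices.
No set $B_y$ is empty, so Lemma \ref{three} yields
\[
d_t=\sum_y(4-|B_y|)\le660(d_t-d_{t+1}+tL).
\]
Therefore $d_{t+1}\le(1-\frac1{660})d_t+tL$. For $T=\lceil660\ln n\rceil$, iterating
gives $d_{T+1}\le3+660TL=O(\log^2n)$.
\end{proof}

Suppose that a root is chosen in each $H_i$. Following \cite{FMW}, call $G$
\emph{root-full} if each root can be sent to each vertex of $G$ by an embedding.

\begin{corollary}\label{GJ}
Both $\fr(H_1,\dots,H_k)$ and the least order of a root-full graph are at most
$4f(H_1,\dots,H_k)$. In neither case can $4$ be replaced by a smaller constant.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{four}, since $u\le f$. Let $H$ be as in
Theorem \ref{fourlb}. Then $f(H)=n$ and $\fr(H)=(4-o(1))n$. The list of $n$ copies
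of $H$, rooted at its $n$ different vertices, also has $f=n$, and a root-full graph
for this list has at least $\fr(H)$ vertices.
\end{proof}

The construction of Theorem \ref{many} is optimal up to a constant factor
whenever it improves on the disjoint union.

\begin{theorem}\label{manylb}
For large $n$ and $2\le k\le2^{n/2}$, the maximum of each of $u$, $f$, and $\fr$
over lists of $k$ graphs of order $n$ is
$\Theta(\min\{kn,\;n^2/\log n+n\sqrt k\})$.
\end{theorem}

\begin{proof}
The upper bounds follow from $u\le kn$ and Theorems \ref{four} and \ref{many}. Let
$N$ be the maximum of $u$, let $\ell=\lceil5\log n\rceil$, and let
$t=\min\{k,\lfloor n/\ell\rfloor\}$. Since $t^2n^{2\ell}2^{-\binom\ell2}\to0$, there
are $t$ graphs of order $n$ no two of which have a common induced subgraph of
order $\ell$. Hence $N\ge tn-\binom t2\ell\ge tn/2$.

A list of $k$ graphs on a fixed $n$-set is determined by a graph on a fixed $N$-set
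together with $k$ embeddings. Hence $k\binom n2\le\binom N2+kn\log N$. If
$N\le n\sqrt k/2$, then the right side is at most $k(3n^2/8+n\log n)$, which is too
small. Thus $N>n\sqrt k/2$. Averaging the two bounds on $N$ completes the proof.
\end{proof}

The proof of Theorem \ref{ramsey} applies unchanged when $H$ and $G$ are
edge-colored complete graphs: a pair of vertices receives the color of its pair
of labels, and all remaining pairs are colored arbitrarily. In that generality,
the logarithm in the statement about large sets cannot be removed.

\begin{remark}\label{rainbow}
Let $n$ be large, and let $H$ be $K_n$ with all edges colored differently. If every
set of at least $N/3$ vertices in an edge-colored $K_N$ contains a copy of $H$, then
$N>n^2\log n/100$.
\end{remark}

\begin{proof}
Suppose that $n\le N\le n^2\log n/100$. Name each color by its edge in $H$. Let
$d(v,x)$ count the edges at $v$ whose color is incident to $x$. Since
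$\sum_xd(v,x)\le2N$ for each $v$, some $x$ has $\sum_vd(v,x)\le2N^2/n$. Hence the set
$W=\{v:d(v,x)\le n\log n/5\}$ has at least $0.9N$ elements. For $v\in W$, at least
$n/2$ of the colors $xy$ occur at most $(\log n)/2$ times at $v$.

Let $U$ be a uniformly random subset of $W$. A given $v\in W$ sends edges of all the
colors $xy$ into $U$ with probability at most $(1-n^{-1/2})^{n/2}=o(1/N)$. Thus with
probability $1-o(1)$, we have $|U|\ge N/3$ and no vertex plays the role of $x$ in a
copy of $H$ inside $U$.
\end{proof}

\section{Cliques versus Sparse Graphs}

For a clique and an independent set, the value in Theorem \ref{old} falls short
of $2(m+n)$ by about $(\sqrt n-\sqrt m)^2$. We show that the saving disappears when
the independent set is replaced by a rigid graph of bounded degree. First we
produce that graph.

\begin{lemma}\label{sparse}
Fix $0<\gamma<\beta<1$. If the integer $d$ is large enough, and $n$ is large in
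terms of $d$, then there is a $4\gamma n$-rigid graph $H$ of order $n$, with maximum
degree at most $2d$ and no $4$-cycle, such that
\begin{itemize}
\item[\rm(a)] every set of $s\ge\gamma n$ vertices spans at least $ds^2/(4n)$ edges;
\item[\rm(b)] every set of $s\le\beta n$ vertices spans at most $3\beta ds$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R=G_{n,d/n}$. A binomial variable with mean at most $\mu$ is at least $a>0$
with probability at most $(e\mu/a)^a$. We claim that $R$ has three properties with
probability $1-o(1)$.

First, every set of $s\ge\gamma n$ vertices spans at least $ds^2/(3n)$ edges. By
Chernoff's bound, a given set fails with probability at most
$e^{-\gamma^2dn/40}\le4^{-n}$.

Second, $R$ satisfies (b). The probability of failure is at most
\[
\sum_{1\le s\le\beta n}\Big(\frac{en}s\Big)^s\Big(\frac s{2\beta n}\Big)^{3\beta ds}
\le\sum_{1\le s\le\beta n}\Big(\frac s{2\beta n}\Big)^s=o(1).
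\]

Third, no bijection between two disjoint vertex sets carries $2n$ edges of $R$ to
edges of $R$. There are at most $(2n)^n$ such bijections. For each, the number of
edges carried to edges is binomial with mean at most $d^2/2$, and
$(2n)^n(d^2/n)^{2n}=o(1)$.

Form $H$ from $R$ by deleting all edges that lie on a $4$-cycle or meet a vertex of
degree more than $2d$. The expected number of deleted edges is at most
$d^4+nde^{-d/3}\le n/2$. Hence we may choose $R$ so that it has the three properties
and at most $n$ edges are deleted. Then $H$ satisfies (b), and it satisfies (a)
once $\gamma^2d\ge12$. A partial isomorphism of $H$ that moves more than $4\gamma n$
vertices maps some set of size $\lceil\gamma n\rceil$ to a disjoint set. By (a), it
carries at least $3n$ edges to edges, contrary to the third property.
\end{proof}

\begin{theorem}\label{pair}
For every $\eps>0$ there is an $m_0$ such that for $n\ge m\ge m_0$, some graph $H$ of
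order $n$ satisfies $f(K_m,H)\ge(2-\eps)(m+n)$.
\end{theorem}

\begin{proof}
We may assume that $\eps<1$. Put $\eta=\eps/3$, $\beta=\eta^2/100$, and
$\gamma=\beta^2/100$. Choose $d$ large, and then $m_0$ large. Let $H$ be given by
Lemma \ref{sparse}, and let $G$ be a $(K_m,H)$-full graph of order $N$. We prove that
$N\ge2(m+n)-3\eta n$, and for this we may assume that $N\le4n$.

Take a maximal sequence $\phi_1,\dots,\phi_t$ of embeddings of $H$ in which each
covers more than $\beta n/2$ new vertices. Then $t\le8/\beta$. Define $B$ and the
sets $B_y$ as in Section 3. Every copy of $H$ has at most $\beta n/2$ vertices
outside $B$. By Lemma \ref{stray}, every embedding has at most
$\beta n/2+32\gamma n/\beta\le\beta n$ stray vertices.

Suppose that $Y\subseteq V(H)$ and that every embedding differs from $\phi_1$ on at
most $s$ vertices of $Y$. Each vertex of $G$ lies in a copy of $H$, so it has at most
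$2d+s$ neighbors in $\phi_1(Y)$. Each vertex of $\phi_1(Y)$ lies in an $m$-clique.
Therefore
\begin{equation}\label{frozen}
(m-1)|Y|\le4n(2d+s).
\end{equation}

\smallskip
\emph{Case 1: $m\le\eta n$.} Extend $\phi_1,\dots,\phi_t$ to a list of all embeddings
of $H$, and label every vertex of $G$ by its role in the first embedding that
covers it. The labels on $B$ do not change. Let $X$ be the set of labels that occur
only once. Since $N\ge2n-|X|$ and $m\le\eta n$, it suffices to show that
$|X|<\eta n$.

Suppose that $|X|\ge\eta n$. By (a), $H[X]$ has at least $\eta d|X|/4$ edges.
Repeatedly deleting vertices of degree less than $\eta d/8$ leaves a graph $H[Y]$
with minimum degree at least $\eta d/8$ and at least $\eta^2dn/8$ edges. The maximum
degree is at most $2d$, so $|Y|\ge\eta^2n/8$.

We claim that every embedding equals $\phi_1$ on $Y$. Otherwise, let $\phi$ be the
first in the list that does not, and let $S=\{x\in Y:\phi(x)\ne\phi_1(x)\}$. Every
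vertex of $S$ is stray for $\phi$, so $0<|S|\le\beta n$. Let $x\in S$ and
$v=\phi(x)$. Only $\phi_1(x)$ has label $x$, so $v$ has a label $x'\ne x$. Hence
$v=\psi(x')$ for some embedding $\psi$ preceding $\phi$, and $\psi$ equals $\phi_1$ on
$Y$. If $y\in Y-S$ is a neighbor of $x$, then $v$ is adjacent to
$\phi(y)=\phi_1(y)=\psi(y)$, so $y$ is also a neighbor of $x'$. Since $H$ has no
$4$-cycle, there is at most one such $y$. Thus $H[S]$ has minimum degree at least
$\eta d/8-1>6\beta d$, contrary to (b). This proves the claim.

Now \eqref{frozen} with $s=0$ gives $m-1\le64d/\eta^2$, which is false for
$m\ge m_0$.

\smallskip
\emph{Case 2: $m>\eta n$.} Apply \eqref{frozen} with $Y=\{y:|B_y|=1\}$ and
$s=\beta n$. We obtain $|Y|\le\eta n$, so $|B|\ge(2-\eta)n$. Put $m'=m-\eta n/2$ and
$n'=n-\eta n/2$. Then $0<m'\le n'$ and $|B|\ge2n'$.

Take a maximal sequence of $m$-cliques in which each covers more than $\beta n$
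vertices outside the earlier ones, and let $A'$ be their union. There are at most
$4/\beta$ cliques in the sequence, and every $m$-clique has at most $\beta n$ vertices
outside $A'$. A clique shares at most three vertices with a copy of $H$, so
$|A'\cap B|\le96/\beta^2$. Let $A=A'-B$.

Each vertex of $B$ lies in an $m$-clique, so it has at least
$m-1-\beta n-96/\beta^2\ge m'$ neighbors in $A$. Each vertex of $A$ lies in a copy of
$H$, so it has at least $n-\beta n/2-2d\ge n'$ nonneighbors in $B$. Counting pairs
gives $|A||B|\ge m'|B|+n'|A|$. With $z=|B|-n'$, this says that $|A|\ge m'+m'n'/z$.
Hence
\[
N\ge|A|+|B|\ge m'+n'+z+\frac{m'n'}z.
\]
The right side increases for $z\ge\sqrt{m'n'}$, and $z\ge n'\ge\sqrt{m'n'}$. Thus
$N\ge2m'+2n'=2(m+n)-2\eta n$.
\end{proof}

Combining Theorems \ref{old} and \ref{pair} gives the following.

\begin{corollary}\label{pairmax}
As $\min\{m,n\}\to\infty$, the maximum of $f(H_1,H_2)$ over graphs of orders $m$ and
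$n$ is $(2-o(1))(m+n)$. For fixed $c<1$ and large $m\le cn$, it is not attained by a
clique and an independent set.
\end{corollary}

\section{Random Graphs}

The order at which a random graph becomes full depends on the symmetries of the
large induced subgraphs of each $H_i$. For $x\in S\subseteq V(H)$, let $\aut(S,x)$ be
the number of automorphisms of $H[S]$ that fix $x$. For $n(H)\ge2$, define
\[
\tau(H)=\min_{x\in V(H)}\ \max_{S\ni x,\ |S|\ge2}\ 2^{|S|/2}\aut(S,x)^{1/(|S|-1)}.
\]
If $H$ has order $n$, then $2^{n/2}\le\tau(H)\le n2^{n/2}$. For example,
$\tau(K_n)\sim(n/e)2^{n/2}$.

The appearance of a single induced copy of a typical large graph was studied in
\cite{Alon,SWZ}. Our proof uses Bollob\'as's device \cite{Bol} of counting disjoint
copies together with Talagrand's inequality, an inequality that Alon \cite{Alon}
applied to that problem. We need the following form
\cite[Theorem 7.7.1]{AS}. Let $Y$ be a function of independent trials that changes
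by at most $1$ when one trial changes, and suppose that whenever $Y\ge b$, this is
certified by the outcomes of at most $g(b)$ trials. Then
$\Pr[Y\le b-\lambda\sqrt{g(b)}]\Pr[Y\ge b]\le e^{-\lambda^2/4}$ for $\lambda\ge0$.

\begin{theorem}\label{random}
Fix $0<\eps<1$. Let $H_1,\dots,H_k$ be any graphs with at least two vertices, let $n$
be their largest order, and let $\tau=\max_i\tau(H_i)$. As $n\to\infty$, the
probability that $G_{N,1/2}$ is $(H_1,\dots,H_k)$-full is $o(1)$ if
$1\le N\le(1-\eps)\tau$, and it is $1-o(1)$ if $N\ge(1+\eps)\tau$.
\end{theorem}

\begin{proof}
First let $N\le(1-\eps)\tau$. Choose $H=H_i$ with $\tau(H)=\tau$, and fix a vertex $v$
of the random graph. For each $x\in V(H)$ there is a set $S\ni x$, of size $j+1$ say,
with $2^{(j+1)/2}\aut(S,x)^{1/j}\ge\tau\ge2^{n/2}$. Since $\aut(S,x)\le n^j$, we have
$j\ge n/2$ for large $n$. The expected number of vertex sets that induce $H[S]$ with
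$v$ in the role of $x$ is at most
\[
N^j2^{-\binom{j+1}2}/\aut(S,x)\le(N/\tau)^j\le(1-\eps)^{n/2}.
\]
Summing over $x$ shows that $v$ lies in a copy of $H$ with probability $o(1)$.

Now let $N\ge(1+\eps)\tau$ and $M=\lceil(1+\eps/2)\tau\rceil$. Fix $H=H_i$ of order
$h$, a vertex $x$ attaining the minimum in $\tau(H)$, a vertex $v$ of the random
graph, and a set $W$ of $M$ other vertices. Let $Z$ be the number of embeddings of
$H$ into $W\cup\{v\}$ that send $x$ to $v$. We claim that $\Pr[Z=0]\le e^{-n^2}$.

Let $D$ count the ordered pairs of such embeddings, possibly equal, whose images
meet in $W$. Let $Y$ be the largest number of them whose images are pairwise
disjoint in $W$. Tur\'an's theorem gives $Z^2\le YD$, so
$\Ex Y\ge(\Ex Z)^2/\Ex D$ by the Cauchy--Schwarz inequality. Also,
$\Ex Z\ge\frac12M^{h-1}2^{-\binom h2}$.

Condition on one map being an embedding. A second embedding that shares exactly $j$
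vertices of $W$ with it is specified by two $(j+1)$-sets $S,S'\ni x$, an isomorphism
$H[S]\to H[S']$ fixing $x$, and the images of the other $h-1-j$ vertices. Each such
map is an embedding with conditional probability $2^{\binom{j+1}2-\binom h2}$.
Therefore
\[
\frac{\Ex D}{(\Ex Z)^2}\le2\sum_{j=1}^{h-1}\binom{n-1}j^2\theta_j^{\,j},
\qquad
\theta_j=\max_{S\ni x,\ |S|=j+1}\frac{2^{(j+1)/2}\aut(S,x)^{1/j}}M.
\]
We have both $\theta_j\le n2^{-(n-1-j)/2}$ and $\theta_j\le(1+\eps/2)^{-1}$. When
$n-1-j\ge8\log n$, the first bound shows that the $j$th term is at most
$2^{-j(n-1-j)/8}\le2^{-(n-2)/8}$. For the other values of $j$, the second shows that
it is at most $n^{16\log n}(1+\eps/2)^{-n/2}$. Hence $\Ex Y$ is exponentially large
in $n$.

Since $Y\le M$ and $\Ex Y\ge n^5+1$, we have $\Pr[Y\ge n^5]\ge1/M$. Changing the
status of one pair of vertices changes $Y$ by at most $1$, and $Y\ge b$ is certified
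by at most $bn^2$ pairs. Talagrand's inequality with $b=n^5$ and $\lambda=n^{3/2}$
gives $\Pr[Y=0]\le Me^{-n^3/4}\le e^{-n^2}$, proving the claim.

There are $p=\lfloor(N-1)/M\rfloor\ge1$ disjoint choices of $W$, and the
corresponding events are independent. Thus $v$ lies in no copy of $H$ with
probability at most $e^{-pn^2}$. There are $N\le2pM$ choices for $v$ and at most
$2^{n^2/2}$ isomorphism types for $H$. Finally, $2pM2^{n^2/2}e^{-pn^2}=o(1)$
uniformly in $p$.
\end{proof}

\section{Open Problems}

The first question concerns the gap left by Theorem \ref{ramsey}. The others ask
for exact versions of our asymptotic results.

\begin{enumerate}
\item For fixed $r\ge3$, are there $n$-vertex graphs whose induced vertex Ramsey
hosts need $\Omega(n^2\log n)$ vertices? For two colors, the lexicographic product
$H[H]$ has only $n^2$ vertices and suffices. Remark \ref{rainbow} suggests that more
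colors behave differently, but for graphs we have no superquadratic lower bound.

\item Is the largest framing number of an $n$-vertex graph $4n-O(1)$?

\item Does the maximum in Corollary \ref{pairmax} equal $2(m+n-2)$ when $m/n$ is
bounded away from $0$ and $\infty$ and $n$ is large? What is its asymptotic value
when $m\ge3$ is fixed and $n\to\infty$?
\end{enumerate}

\end{document}
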